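\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Cay}{\mathop{\rm Cay}\nolimits}
\newcommand{\st}{\mathop{\rm st}\nolimits}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}

\begin{document}
\title{Automata generating free products\\ and graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every free product of finitely many finite and infinite
cyclic groups is generated by the states of a finite automaton. Except
for $\Z$ and $C_2*C_2$, the automaton can be taken bireversible. The
method extends to infinite factors and to graph products, and yields
hyperbolic automaton groups of arbitrarily large dimension.
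\end{abstract}

\section*{Introduction}

Each state of a finite invertible automaton defines an automorphism of
the tree of words over its alphabet. The group generated by all these
automorphisms is called an automaton group. About a given abstract
group one may ask whether it embeds into an automaton group, and
whether it is itself an automaton group. The second question is much
more delicate. The states that the generators pass through while
reading a word must then belong to the group as well.

For free products the first question is well understood. C.~Gupta,
N.~Gupta and Oliynyk~\cite{GGO} embedded free products of finite
groups. Fedorova and Oliynyk~\cite{FO} showed that the free product of
any two groups of finite-state automorphisms acts faithfully by
finite-state automorphisms on some regular tree.

The known positive answers to the second question concern free groups
and free products of copies of the group $C_2$ of order 2. Free groups
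were obtained by Glasner and Mozes~\cite{GM} from arithmetic lattices,
and by M.~Vorobets and Y.~Vorobets~\cite{VV07} from the Aleshin
automaton. Muntyan proved that the Bellaterra automaton generates
$C_2*C_2*C_2$ (see~\cite{Nek}). Following~\cite{VV10,SVV}, Savchuk and
Y.~Vorobets~\cite{SV} realized the free product of $n$ copies of $C_2$
for every $n\ge4$. The lack of self-similar realizations of more
general free products is noted in the survey~\cite{RW}; see
also~\cite{CS} for a recent account.

All the automata just listed are bireversible. We call a group
\emph{bireversible} if it is generated by a bireversible automaton.
Our first result settles the second question for arbitrary finite and
cyclic factors.

\begin{theorem}\label{thm_finite}
Let $G$ be a free product of finitely many groups, each finite or
infinite cyclic. Then $G$ is an automaton group. It is bireversible if
and only if it is isomorphic to neither $\Z$ nor $C_2*C_2$.
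\end{theorem}

The factors can in fact be arbitrary bireversible groups, provided
that one finite factor is present or that the factors are repeated. We
write $G^{*n}$ for the free product of $n$ copies of $G$, and $F_r$ for
the free group of rank $r$.

\begin{theorem}\label{thm_factors}
If $G_1,\ldots,G_k$ are bireversible, then so are the following groups:
\begin{itemize}
\item[(i)] $A*G_1*\cdots*G_k$, for any finite group $A$ of order at
least $4$;
\item[(ii)] $G_1^{*n_1}*\cdots*G_k^{*n_k}$, whenever all $n_j\ge4$;
\item[(iii)] $G_1*F_r$, for any $r\ge2$.
\end{itemize}
\end{theorem}

The \emph{graph product} of groups indexed by the vertices of a simple
graph is the quotient of their free product in which groups at
adjacent vertices commute.

\begin{theorem}\label{thm_graph}
To each vertex $v$ of a finite graph assign a bireversible group $G_v$,
possibly trivial, and a finite group $A_v$ of order at least $4$. Then
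the graph product of the groups $G_v\times A_v$ is bireversible. In
particular, every graph product of finitely many finite groups of
orders at least $4$ is an automaton group.
\end{theorem}

\begin{cor}\label{cor_main}
There are one-ended hyperbolic bireversible groups, and hyperbolic
bireversible groups of arbitrarily large virtual cohomological
dimension. Every group that virtually embeds into a finitely generated
right-angled Artin group embeds into a bireversible group.
\end{cor}

We know of no earlier example of a one-ended hyperbolic automaton
group. The last assertion covers finitely generated Coxeter
groups~\cite{HW} and fundamental groups of closed hyperbolic
3-manifolds~\cite{Agol}. These groups are linear over $\Z$, so they
embed into automaton groups by~\cite{BS}; the new point is
bireversibility.

We also answer the embedding question for all graph products, without
enlarging the alphabet.

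\begin{theorem}\label{thm_embed}
Let $|X|\ge2$. Any graph product of at most countably many groups of
finite-state automorphisms of $X^*$ acts faithfully on $X^*$ by
finite-state automorphisms.
\end{theorem}

As in~\cite{SV}, we exclude relations by showing that the dual
automaton can fix a long word and still change its continuation.
However, we construct the dual first, as a finite set of automorphisms
of a Cayley graph. This point of view is due to Macedo\'nska,
Nekrashevych and Sushchansky~\cite{MNS} and was developed by
Francoeur~\cite{Fr}; see also~\cite{GM,BK}. The new step is a
commutator argument that carries an independence property of local
permutations along a word, one syllable at a time. It is in the spirit
of the local-to-global theorems of Burger and Mozes~\cite{BM}, but it
works for the solvable group $\Sym(3)$ and for infinite factors.

We make no attempt to keep the alphabets small. We also do not decide
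whether $G*H$ is bireversible for all infinite bireversible $G$ and
$H$, or whether order $3$ suffices in Theorem~\ref{thm_graph}. Order
$2$ does not, as $C_2*C_2$ shows.

Section~\ref{sec_prelim} contains definitions and a criterion for
bireversibility. Free products are treated in Section~\ref{sec_free},
and the cases with small factors in Section~\ref{sec_small}.
Section~\ref{sec_graph} deals with graph products, and
Section~\ref{sec_embed} with embeddings.

\section{Preliminaries}\label{sec_prelim}

An \emph{automaton} is a tuple $(Q,X,\pi,\lambda)$ consisting of a
finite set of states, a finite alphabet, a transition function
$\pi\colon Q\times X\to Q$ and an output function
$\lambda\colon Q\times X\to X$. Our automata are \emph{invertible}: each
$\lambda(q,\cdot)$ is a permutation. States act on $X^*$ on the right,
by $(xv)\cdot q=\lambda(q,x)\,(v\cdot\pi(q,x))$. An automorphism of
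$X^*$ obtained in this way is called \emph{finite-state}. The
\emph{section} $g|_u$ of an automorphism $g$ at a word $u$ is defined by
$(uv)\cdot g=(u\cdot g)(v\cdot g|_u)$. It satisfies
\begin{equation}\label{eqn_sections}
(gh)|_u=g|_u\,h|_{u\cdot g}.
\end{equation}
The dual automaton is invertible when each $\pi(\cdot,x)$ is a
permutation of $Q$. An automaton is \emph{bireversible} if this holds
both for it and for its inverse.

Let $S$ be a finite symmetric generating set of a group $G$, with
$1\notin S$. The Cayley graph $\Cay(G,S)$ has edges $\{g,gs\}$. We
identify $G$ with the group of left translations of this graph. Maps of
graphs are composed from right to left.

\begin{defin}
An isomorphism $f\colon\Cay(G,S)\to\Cay(G',S')$ is \emph{periodic} if
$fUf^{-1}\subset G'$ for some subgroup $U$ of finite index in $G$.
\end{defin}

The subgroup $fUf^{-1}$ has finitely many orbits of vertices, so it has
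finite index in $G'$. Hence inverses and compositions of periodic
isomorphisms are periodic. An isomorphism is periodic as soon as, for
each $s\in S$, the element $f(g)^{-1}f(gs)$ depends only on the coset
$Ug$. Indeed, for $u\in U$ the element $f(ug)f(g)^{-1}$ is then
independent of $g$.

For a periodic automorphism $f$ fixing $1$, define its \emph{shifts} by
\[f^g(h)=f(g)^{-1}f(gh).\]
This is a right action of $G$. The orbit of $f$ is finite, because
$f^u=f$ for $u\in U$.

\begin{lemma}\label{lem_stab}
Let $\Lambda\supset G$ be a finitely generated group of periodic
automorphisms of $\Cay(G,S)$. The stabilizer of $1$ in $\Lambda$ is
generated by a finite set $X_1$ closed under inversion and shifts.
\end{lemma}

\begin{proof}
Compose the generators of $\Lambda$ with translations so that they fix
$1$. Let $X_1$ consist of all shifts of these maps and of their
inverses. It is closed under inversion since
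$(f^g)^{-1}=(f^{-1})^{f(g)}$. The identity $f\circ g=f(g)\circ f^g$
gives $\Lambda=G\langle X_1\rangle$, and the lemma follows.
\end{proof}

\begin{defin}
Let $A$ be a finite subgroup of $G$. A \emph{dual system} for $(G,A)$
consists of a generating set $S$ as above, a finitely generated group
$\Lambda\supset G$ of periodic automorphisms of $\Cay(G,S)$, and a
normal subgroup $G^\circ$ of finite index in $G$, such that
\begin{itemize}
\item $\Lambda$ permutes the left cosets of $A$, and $G^\circ\cap A=1$;
\item any two distinct left cosets of $A$ are sent by some element of
$\Lambda$ to cosets lying in different $G^\circ$-orbits.
\end{itemize}
\end{defin}

For a finite group $A$, the pair $(A,A)$ has a dual system with
$\Lambda=A$ and $A^\circ=1$. In a dual system for $(G,1)$, every $h\ne1$
is sent outside $G^\circ$ by an element of $\Lambda$ fixing $1$.

The next proposition is a version of the correspondence
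in~\cite{MNS,Fr}.

\begin{prop}\label{prop_criterion}
The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is bireversible;
\item[(b)] $(G,1)$ has a dual system;
\item[(c)] there are a finitely generated group $\Lambda\supset G$ of
periodic automorphisms of some $\Cay(G,S)$ and a subgroup $G^\circ$ of
finite index in $G$ containing no nontrivial normal subgroup of
$\Lambda$.
\end{itemize}
They hold whenever some pair $(G,A)$ has a dual system.
\end{prop}

\begin{proof}
We may assume $G\ne1$. Suppose (a) holds. Let $S$ consist of the
nontrivial elements defined by the states and their inverses, and put
$f_x(g)=g|_x$ for $x\in X$. By bireversibility, $x$ permutes the words
of each length over $Q\sqcup Q^{-1}$. Thus $f_x$ maps every ball around
$1$ onto itself and is a bijection. By~\eqref{eqn_sections} it is a
periodic automorphism. Let $\Lambda$ be generated by $G$ and the $f_x$,
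and let $G^\circ$ be the kernel of the action on $X$. Every $h\ne1$ has
a section outside $G^\circ$, which proves (b).

Now take a dual system for $(G,A)$. Let $N\le G^\circ$ be normal in
$\Lambda$, and let $w\in N$. For each $f\in\Lambda$ the cosets $f(A)$
and $f(wA)=(fwf^{-1})f(A)$ lie in one $G^\circ$-orbit. So $wA=A$ and
$w=1$. This proves (c).

Finally, assume (c). Let $X$ be the disjoint union of the right
$G$-sets $G^\circ\backslash G$ and $X_1$, where $X_1$ comes from
Lemma~\ref{lem_stab}. Put $g|_x=g$ if $x$ is a coset, and $g|_f=f(g)$
if $f\in X_1$. These rules satisfy~\eqref{eqn_sections}, so they define
an action of $G$ on $X^*$. Each letter permutes $S$, and $S=S^{-1}$.
Hence $S$ is the set of states of a bireversible automaton generating
the image of this action.

Let $N$ be the kernel of the action. Then $N\le G^\circ$. For $w\in N$
and $f\in X_1$ we have $f^w=f$ and $f(w)=w|_f\in N$. Thus
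$fwf^{-1}=f(w)\in N$. So $N$ is normal in $\Lambda$, and $N=1$.
\end{proof}

We shall verify (c) with the help of two elementary lemmas.

\begin{lemma}\label{lem_test}
Let $N\le G$ be normal in $\Lambda$ and let $w\in N$. If
$\theta\in\Lambda$ fixes $g$ and $wg$ for some $g\in G$, then $\theta$
commutes with $w$.
\end{lemma}

\begin{proof}
Both $\theta w\theta^{-1}$ and $w$ are translations taking $g$ to $wg$.
\end{proof}

\begin{lemma}\label{lem_signs}
Let $E\le\Sym(\Omega_1)\times\cdots\times\Sym(\Omega_k)$, where the
$\Omega_i$ are finite sets. If $E$ projects onto each factor and the
signs map $E$ onto $\{\pm1\}^k$, then $E$ is the whole product.
\end{lemma}

\begin{proof}
By induction $E$ projects onto the product of the first $k-1$ factors.
The kernel of this projection is normal in $\Sym(\Omega_k)$. If it is a
proper subgroup, it consists of even permutations. The last sign is
then a character of the product of the first $k-1$ factors, hence a
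product of some of the other signs. This contradicts the assumption.
\end{proof}

\section{Automata generating free products}\label{sec_free}

The goal of this section is the following theorem.

\begin{theorem}\label{thm_main}
Suppose that $(B,A)$ has a dual system. Let $G_1,\ldots,G_k$, $k\ge1$,
be nontrivial bireversible groups, and let $n_j|A|\ge4$ for all $j$.
Then the group
\[G=B*G_1^{*n_1}*\cdots*G_k^{*n_k}\]
is bireversible.
\end{theorem}

Fix dual systems $(S_B,\Lambda_B,B^\circ)$ for $(B,A)$ and
$(S_j,\Lambda_j,G_j^\circ)$ for $(G_j,1)$. Let $K_j$ be the stabilizer
of $1$ in $\Lambda_j$.

A \emph{colour of class $j$} is a triple $c=(b,j,i)$ with $b\in B$ and
$1\le i\le n_j$. For $h\in G_j$ let $h_c=bhb^{-1}$, where $h$ is taken
in the $i$-th copy of $G_j$. The elements $h_c\ne1$ are called
\emph{syllables}. The kernel $M$ of the retraction $G\to B$ is the free
product of the groups $G_c=\{h_c:h\in G_j\}$ over all colours, and
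$G=M\rtimes B$. A \emph{block} is a set of colours
\[\{(ba,j,i): a\in A,\ 1\le i\le n_j\}\]
with $b$ and $j$ fixed. Every block has at least four elements. We use
the generating set
\begin{equation}\label{eqn_gens}
S=S_B\cup\{s_{(a,j,i)}: s\in S_j,\ a\in A,\ 1\le j\le k,\ 1\le i\le n_j\}.
\end{equation}
Write $(m,b)$ for $mb$. The neighbours of $(m,b)$ in $\Cay(G,S)$ are the
vertices $(m,bs)$ with $s\in S_B$, and $(ms_{(ba,j,i)},b)$ with
$s\in S_j$, $a\in A$.

A \emph{recolouring} is a permutation $\theta$ of $M$ such that for each
$m\in M$ there is a permutation $\theta_m$ of the colours, preserving
every block, with
\begin{equation}\label{eqn_recol}
\theta(mh_c)=\theta(m)\,h_{\theta_m(c)}
\end{equation}
for all syllables $h_c$. Recolourings form a group containing the
translations by $M$, and
\[(\theta\theta')_m=\theta_{\theta'(m)}\theta'_m,\qquad
\theta_{mh_c}(c)=\theta_m(c).\]
They act on $\Cay(G,S)$ by the automorphisms $(m,b)\mapsto(\theta(m),b)$.

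We now define three kinds of periodic automorphisms.

\smallskip\noindent\emph{Automorphisms coming from $B$.} For
$f\in\Lambda_B$ let $f_*$ be the automorphism of $M$ sending
$h_{(b,j,i)}$ to $h_{(f(b),j,i)}$, and put $\tilde f(m,b)=(f_*(m),f(b))$.
This is a graph automorphism because $f$ permutes the cosets of $A$.
The map $f\mapsto\tilde f$ is a homomorphism extending the inclusion
$B\to G$, and $\tilde f$ normalizes $M$. Hence $\tilde f$ is periodic.

\smallskip\noindent\emph{Automorphisms coming from $G_j$.} Let
$r_j\colon G\to G_j$ be the identity on each of the $n_j$ copies of
$G_j$ and trivial on the other factors. For $f\in K_j$ define
$\hat f\colon M\to M$ by rewriting words. A syllable $h_c$ of class $j$
preceded by the prefix $p$ is replaced by $(f^{r_j(p)}(h))_c$, and the
other syllables are kept. This rule respects the merging of consecutive
syllables of one colour, so $\hat f$ is well defined. We have
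$r_j\hat f=fr_j$, and $f\mapsto\hat f$ is a homomorphism. The map
$(m,b)\mapsto(\hat f(m),b)$ is a graph automorphism. It is periodic
because $f$ has finitely many shifts.

\smallskip\noindent\emph{Switches.} The \emph{residue} of a colour
$(b,j,i)$ is $(B^\circ b,j,i)$. There are finitely many residues.
Distinct colours whose first coordinates lie in one coset of $A$ have
distinct residues, since $B^\circ$ is normal and $B^\circ\cap A=1$.

Take colours $c,d,e$ with three distinct residues, where $d,e$ lie in
one block and $c$ has class $j$. Let $\tau$ interchange the colours with
the residues of $d$ and $e$ in every block where these residues occur.
Let $\rho\colon M\to G_j/G_j^\circ$ be the natural map on the free
factors whose colour has the residue of $c$, and trivial on the others.
The \emph{switch} for $(c,d,e)$ applies $\tau$ to the colour of each
syllable whose prefix $p$ has $\rho(p)\ne1$.

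Syllables that affect $\rho$ are never changed. Hence the switch is
well defined, preserves $\rho$, and is an involution. It is a
recolouring $\theta$ with
\[\theta(1)=1,\qquad
\theta_m=\begin{cases}\tau&\text{if }\rho(m)\ne1,\\
1&\text{if }\rho(m)=1.\end{cases}\]
Since $\tau$ commutes with $B^\circ$, the effect of $\theta$ on the edge
labels at $(m,b)$ depends only on $\rho(m)$ and $B^\circ b$. So $\theta$
is periodic, with $U=\ker\rho\rtimes B^\circ$.

\smallskip
There are finitely many switches. Let $\Lambda$ be generated by $G$ and
the automorphisms of all three kinds. It is finitely generated by
Lemma~\ref{lem_stab}. Let $\Theta$ be the group of recolourings
belonging to $\Lambda$.

We say that a recolouring $\theta$ is \emph{trivial at $m$} if
$\theta(m)=m$ and $\theta_m=1$. It then fixes all elements $mh_c$. A
\emph{path} is a sequence $m_0,\ldots,m_n$ in $M$ such that the elements
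$m_{i-1}^{-1}m_i$ are syllables, consecutive ones having different
colours. Two continuations $z=m_nh_c$ and $z'=m_nh_{c'}$ of a path are
\emph{siblings} if $c$ and $c'$ are distinct colours of one block. At
most one colour is forbidden for a continuation, so every continuation
has at least two siblings.

\begin{lemma}\label{lem_indep}
Let $z=m_nh_c$ and $z'=m_nh_{c'}$ be siblings continuing a path
$m_0,\ldots,m_n$, and let $\beta$ be any block. The homomorphism
$\theta\mapsto(\theta_z|_\beta,\theta_{z'}|_\beta)$ maps the group of
elements of $\Theta$ trivial at $m_0,\ldots,m_n$ onto
\[\Sym(\beta\setminus\{c\})\times\Sym(\beta\setminus\{c'\}).\]
\end{lemma}

\begin{proof}
We use induction on $n$. Let $n=0$. After a translation we may assume
$m_0=1$. By symmetry it suffices to realize the pair $((d\,e),1)$ for
distinct $d,e\in\beta\setminus\{c\}$.

Suppose first that $h\notin G_j^\circ$, where $j$ is the class of $c$,
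and that $c,d,e$ have distinct residues. Then the switch for $(c,d,e)$
works, because $\rho(z)\ne1$ while $\rho(1)=\rho(z')=1$.

The general case reduces to this one by conjugation. If $\theta$ is a
recolouring fixing $1$, it preserves $r_j$. It follows
from~\eqref{eqn_recol} that $\hat f^{-1}\theta\hat f$ is a recolouring
whose permutation at $m$ is $\theta_{\hat f(m)}$. Thus we may replace $h$
by $f(h)$ for any $f\in K_j$, and so arrange that $h\notin G_j^\circ$.
Conjugation by $\tilde f$, $f\in\Lambda_B$, just renames the colours and
permutes the blocks. If $c$ and $\beta$ lie over the same coset of $A$,
the residues of $c,d,e$ are already distinct. Otherwise we choose $f$
sending the two cosets to different $B^\circ$-orbits, which makes them
distinct.

Now let $n\ge1$, and choose a third sibling $z''=m_nh_{c''}$. Apply the
induction hypothesis to the path $m_0,\ldots,m_{n-1}$, its continuation
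$m_n$, and the block of $c$. We get $x\in\Theta$ that is trivial at
$m_0,\ldots,m_{n-1}$, interchanges $z$ and $z''$, and fixes $z'$.

Next, take any $\alpha\in\Sym(\beta\setminus\{c\})$ and apply the
hypothesis to the path $m_1,\ldots,m_n$ and the siblings $z,z''$. We get
$y\in\Theta$ trivial at $m_1,\ldots,m_n$ with $y_z|_\beta=\alpha$ and
$y_{z''}|_\beta=1$. Put
\[\theta=x^{-1}y^{-1}xy.\]
Both $x$ and $y$ fix all of $m_0,\ldots,m_n$, and at each of these
points one of them is trivial. So $\theta$ is trivial at
$m_0,\ldots,m_n$. Moreover,
\begin{equation}\label{eqn_comm}
\theta_z=x_z^{-1}y_{z''}^{-1}x_z\,y_z,\qquad
\theta_{z'}=x_{z'}^{-1}y_{z'}^{-1}x_{z'}y_{z'}.
\end{equation}
On $\beta$ the first permutation equals $\alpha$, and the second is even
because it is a commutator. The same argument applies with $z$ and $z'$
interchanged. Hence the image projects onto both factors and realizes
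all pairs of signs. By Lemma~\ref{lem_signs} it is the whole product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $N\le G$ be normal in $\Lambda$. Suppose $1\ne w\in N\cap M$, and let
$1=m_0,\ldots,m_n=w$ be the prefixes of the reduced word for $w$. By
Lemma~\ref{lem_indep} there is $\theta\in\Theta$ trivial at
$m_0,\ldots,m_{n-1}$ with $\theta_w\ne1$. It fixes $1$ and $w$, so it
commutes with $w$ by Lemma~\ref{lem_test}. But then
$\theta_w=\theta_1=1$, a contradiction.

Thus $N\cap M=1$, and $N$ centralizes $M$. An element $mb$ conjugates
$G_c$ to an $M$-conjugate of $G_{bc}$, so it can centralize $M$ only if
$b=1$. Therefore $N\le M$ and $N=1$. Condition (c) of
Proposition~\ref{prop_criterion} holds for the generating
set~\eqref{eqn_gens}, with $G^\circ=G$.
\end{proof}

\section{Free products of finite and cyclic groups}\label{sec_small}

Two more lemmas are needed for Theorem~\ref{thm_finite}. The first
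trades two factors of order 2 for an infinite cyclic factor.

\begin{lemma}\label{lem_Z}
The group in Theorem~\ref{thm_main} remains bireversible if any number
of disjoint pairs of factors $C_2$, taken among the copies of the $G_j$,
are replaced by one factor $\Z$ each.
\end{lemma}

\begin{proof}
Write $G=L*\langle s_1\rangle*\langle s_2\rangle$ with $B\le L$, and let
$G'=L*\langle t\rangle$. The set~\eqref{eqn_gens} consists of a subset of
$L$ and the elements $as_ia^{-1}$, $a\in A$. Let $S'$ consist of the same
subset of $L$ and the elements $at^{\pm1}a^{-1}$.

Define $\psi\colon G\to G'$ on words by keeping the elements of $L$ and
rewriting the letters $s_1,s_2$. After an even number of such letters
use $s_1\mapsto t$, $s_2\mapsto t^{-1}$. After an odd number use
$s_1\mapsto t^{-1}$, $s_2\mapsto t$. Under this rule the subwords $s_i^2$
correspond exactly to the subwords $tt^{-1}$ and $t^{-1}t$. Hence $\psi$
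is a periodic isomorphism $\Cay(G,S)\to\Cay(G',S')$.

Choose $U\le G^\circ$ of finite index with $\psi U\psi^{-1}\le G'$. Then
condition (c) holds for $G'$ and $S'$, with the group
$\langle G',\psi\Lambda\psi^{-1}\rangle$ and the subgroup
$\psi U\psi^{-1}$. The argument can be repeated for the next pair.
\end{proof}

The second lemma uses the Bellaterra automaton and the classical
argument on arcs in cubic graphs that goes back to Tutte~\cite{Tut}.

\begin{lemma}\label{lem_cubic}
The group $C_2*C_3$ is bireversible. The pair $(C_3*C_3,A)$, where $A$ is
the first factor, has a dual system.
\end{lemma}

\begin{proof}
The three states of the bireversible Bellaterra automaton are the
standard generators of $W=C_2*C_2*C_2$ (see~\cite[Section~1.10]{Nek}).
Let $T$ be the Cayley tree of $W$, and let $f_0,f_1$ be its periodic
automorphisms $g\mapsto g|_x$ given by the two letters. Let $\omega$ be
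the automorphism of $W$ permuting the generators cyclically. The group
$P=W\rtimes\langle\omega\rangle\cong C_2*C_3$ acts simply transitively on
the directed edges of $T$. The group $\Lambda=\langle P,f_0,f_1\rangle$
commensurates $W$, and hence $P$.

The vertex stabilizers of $\Lambda$ are infinite. Otherwise the elements
of $W$ would have boundedly many sections. As there are only finitely
many automata of bounded size, $W$ would be finite.

We claim that the stabilizer in $\Lambda$ of any directed path without
backtracking, of length $s\ge1$, interchanges its two continuations. By
induction we may assume that $\Lambda$ is transitive on such paths of
length $s$. If the claim fails, an element fixing one of them also fixes
those obtained by sliding it one step forward or by reversing it. These
moves reach every vertex of $T$, so the element is trivial. The vertex
stabilizers would then be finite. This proves the claim.

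Identify $P$ with the set of directed edges, and join two of them if
they have a common vertex. This is a Cayley graph of $P$ on which
$\Lambda$ acts by periodic automorphisms. Let $P^\circ$ consist of the
words of even length in $W$. Each $w\ne1$ in $P^\circ$ translates an axis
in $T$. By the claim, some element of $\Lambda$ fixes edges $e$ and $we$
of the axis but not the whole axis. It does not commute with $w$. By
Lemma~\ref{lem_test}, $w$ lies in no normal subgroup of $\Lambda$
contained in $P$. So $P$ satisfies (c).

Let $B$ and $\Lambda_B$ be the subgroups of index 2 in $P$ and $\Lambda$
that preserve the set of even vertices of $T$. Then $B\cong C_3*C_3$ acts
simply transitively on the undirected edges, and we get a Cayley graph
as before. The cosets of $A=\langle\omega\rangle$ correspond to the even
vertices. Let $B^\circ$ be the kernel of $B\to C_3\times C_3$. Even
vertices at distance 2 lie in different $B^\circ$-orbits. Given distinct
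even vertices $v,v'$, the claim provides an element of $\Lambda_B$ fixing
$v$ and moving $v'$ to a vertex $v''$ at distance 2 from $v'$. One of
$v',v''$ is outside the $B^\circ$-orbit of $v$. Thus we have a dual
system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_factors}]
Discard the trivial factors. For (i) apply Theorem~\ref{thm_main} with
$B=A$, and for (ii) with $B=A=1$. For (iii) apply it to $G_1*C_2^{*2r}$
with $B=G_1$ and $A=1$, and use Lemma~\ref{lem_Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_finite}]
Let $\sigma$ be the transposition of two letters. The groups $\Z$ and
$C_2*C_2$ are generated by the automata with wreath recursions
$t=(1,t)\sigma$ and $a=(1,1)\sigma$, $b=(a,b)$. They are not
bireversible, since a bireversible group with an element of infinite
order has exponential growth~\cite{Kli}.

Let $G$ be any other nontrivial group in the theorem. If it has a finite
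factor of order at least 4, take this factor as $B=A$ and apply
Theorem~\ref{thm_main} and Lemma~\ref{lem_Z}. Otherwise
$G=C_3^{*a}*C_2^{*b}*F_r$. The group $C_3*C_2$ is covered by
Lemma~\ref{lem_cubic}. In the remaining cases choose $(B,A)$ from the
table.
\[\begin{array}{l|c|c}
&B&A\\ \hline
a=b=0,\ r\ge2&1&1\\
a=0,\ b\ge1&C_2&C_2\\
a\ge2,\ b+2r=1&C_2&C_2\\
a\ge1,\ a\ne2,\ b+2r\ne1&C_3&C_3\\
a=2,\ b+2r\ne1&C_3*C_3&C_3
\end{array}\]
After $B$ is removed from $C_3^{*a}*C_2^{*(b+2r)}$, each remaining
factor has a multiplicity $n$ with $n|A|\ge4$. So Theorem~\ref{thm_main}
and Lemma~\ref{lem_Z} apply. If no factor remains, then $G=B$ and we use
Proposition~\ref{prop_criterion} directly.
\end{proof}

\section{Automata generating graph products}\label{sec_graph}

In a graph product, a \emph{syllable of type $v$} is a nontrivial
element of the group at the vertex $v$. Let $\st(v)$ consist of $v$ and
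its neighbours. A \emph{clique} is a nonempty product of syllables of
distinct, pairwise adjacent types. A sequence of cliques
$q_1,\ldots,q_n$ is \emph{normal} if for every type $v$ in $q_{i+1}$
there is a type in $q_i$ outside $\st(v)$.

Every nontrivial element is the product of a normal sequence. Indeed, if
the condition fails for a syllable of $q_{i+1}$, we can move that
syllable into $q_i$, and this process terminates.

We turn to Theorem~\ref{thm_graph}. Let $M$ be the graph product of the
groups $H_v=G_v\times A_v$. Fix dual systems $(S_v,\Lambda_v,G_v^\circ)$
for $(G_v,1)$, and let $K_v$ be the stabilizer of $1$ in $\Lambda_v$. Let
$S$ consist of the nontrivial elements of all the sets
$(S_v\cup\{1\})\times A_v$. A \emph{block of type $v$} is now a set
$(\{g\}\times A_v)\setminus\{1\}$ with $g\in G_v$. It has at least three
elements.

The role of recolourings is played by \emph{twists}. A twist is a
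permutation $\theta$ of $M$ such that
\[\theta(mh)=\theta(m)\,\theta_{m,v}(h)\qquad(m\in M,\ h\in H_v),\]
where each $\theta_{m,v}$ is a permutation of $H_v$ preserving the first
coordinate. Twists form a group of automorphisms of $\Cay(M,S)$
containing $M$. If $u$ and $v$ are adjacent, then expanding
$\theta(mhh')=\theta(mh'h)$ for $h\in H_v$, $h'\in H_u$ gives
\begin{equation}\label{eqn_parallel}
\theta_{mh,u}=\theta_{m,u}.
\end{equation}
We call $\theta$ \emph{trivial at $m$} if $\theta(m)=m$ and all
$\theta_{m,v}=1$. By~\eqref{eqn_parallel}, it then fixes $mq$ for every
clique $q$.

We use two kinds of periodic automorphisms. For $f\in K_v$ let $\hat f$
replace each syllable $(g,a)$ of type $v$ with prefix $p$ by
$(f^{r_v(p)}(g),a)$, where $r_v\colon M\to G_v$ is the projection. As in
Section~\ref{sec_free}, $f\mapsto\hat f$ is a homomorphism to the group
of periodic automorphisms, and $r_v\hat f=fr_v$.

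To define a \emph{switch}, choose a vertex $v$, a vertex $u\notin\st(v)$,
and an element $\eta\ne1$ of $H_v/G_v^\circ$. Choose also a permutation
$\varphi$ of $H_u$ that fixes $1$, preserves the first coordinate, and
commutes with left multiplication by $G_u^\circ$. There are finitely many
such choices. Let $\rho\colon M\to H_v/G_v^\circ$ be the projection. In a
word, call a syllable $h$ of type $u$ \emph{active} if its prefix has
image $\eta$ under $\rho$. The switch replaces each active syllable $h$
by $\varphi(p)^{-1}\varphi(ph)$, where $p$ is the product of the earlier
active syllables.

This rule respects the merging of syllables. It also respects the
commutation relations, since $u\notin\st(v)$. The inverse map is the
switch defined by $\varphi^{-1}$. Thus a switch is a twist. It is
periodic, because the rule only needs to remember the image of the
prefix under $\rho$ and the coset $G_u^\circ p$, and these pairs form a
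finite right $M$-set.

Let $\Lambda$ be the finitely generated group generated by $M$, the maps
$\hat f$ and the switches. Let $\Theta$ be the group of twists in
$\Lambda$.

\begin{lemma}\label{lem_indep_graph}
Let $q_1,\ldots,q_{n+1}$ be a normal sequence, $m_i=m_0q_1\cdots q_i$ and
$z=m_{n+1}$. Let $v$ be a type in $q_{n+1}$, and let $z'$ be obtained
from $z$ by replacing the syllable of type $v$ in $q_{n+1}$ by another
one from its block. For every vertex $u$ choose a block $\beta_u$ of type
$u$. Let $E$ be the group of all $\theta\in\Theta$ that are trivial at
$m_0,\ldots,m_n$ and satisfy
\begin{equation}\label{eqn_star}
\theta_{z,u}|_{\beta_u}=1\quad\text{for all }u\in\st(v).
\end{equation}
Then restricting $\theta_{z,u}$ and $\theta_{z',u}$ to $\beta_u$ maps $E$
onto $\prod_{u\notin\st(v)}\Sym(\beta_u)^2$.
\end{lemma}

\begin{proof}
For a twist trivial at $m_n$, condition~\eqref{eqn_star} does not change
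if $z$ is replaced by $z'$. For $u=v$ it holds automatically, and for
$u\ne v$ we use~\eqref{eqn_parallel}. So the statement is symmetric in
$z$ and $z'$.

Let $n=0$, and assume $m_0=1$. Fix $u\notin\st(v)$ and a permutation
$\alpha$ of $\beta_u=(\{g'\}\times A_u)\setminus\{1\}$. It suffices to
find $\theta\in\Theta$ trivial at $1$ and $z'$, with
$\theta_{z,u}|_{\beta_u}=\alpha$ and $\theta_{z,u'}=1$ for $u'\ne u$.

Let $(g,a)$ be the syllable of type $v$ in $z$. A twist fixing $1$
preserves $r_v$ and $r_u$, so its conjugates by the maps $\hat f$ are
twists. Also $r_u(z)=1$. Conjugating by maps $\hat f$ with $f\in K_v$ and
$f\in K_u$, we may therefore assume that $g=1$ or $g\notin G_v^\circ$, and
that $g'=1$ or $g'\notin G_u^\circ$. Then $\eta=\rho(z)$ differs from $1$
and from $\rho(z')$. View $\alpha$ as a permutation of $A_u$, fixing $1$
if $g'=1$. Let $\varphi$ apply it to the second coordinate on
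$g'G_u^\circ\times A_u$ and be the identity elsewhere. The switch defined
by $\eta$ and $\varphi$ has the required properties.

Let $n\ge1$. Define $z''$ using a third syllable from the same block. By
normality, $q_n$ has a type $v_0$ with $v\notin\st(v_0)$. Apply the
induction hypothesis to $q_1,\ldots,q_n$ and $v_0$, with blocks
containing the syllables of $q_{n+1}$. We get $x\in\Theta$ trivial at
$m_0,\ldots,m_{n-1}$ that acts at $m_n$ by any prescribed transposition
on the chosen block of type $v$, and trivially on the other chosen
blocks. By~\eqref{eqn_parallel} we can thus arrange that $x$ interchanges
$z,z''$ and fixes $z'$.

Next apply the hypothesis to $q_2,\ldots,q_{n+1}$, starting at $m_1$, and
the pair $z,z''$. We get $y\in\Theta$ trivial at $m_1,\ldots,m_n$ that
satisfies~\eqref{eqn_star}, acts at $z$ by prescribed permutations of the
$\beta_u$, $u\notin\st(v)$, and acts at $z''$ trivially on all $\beta_u$.

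As in Lemma~\ref{lem_indep}, $\theta=x^{-1}y^{-1}xy$ is trivial at
$m_0,\ldots,m_n$, and~\eqref{eqn_comm} holds for each type. So $\theta$
agrees with $y$ on every $\beta_u$ at $z$, and is even on every $\beta_u$
at $z'$. In particular $\theta\in E$. Symmetry and Lemma~\ref{lem_signs}
finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graph}]
Let $M^\circ$ be the kernel of $M\to\prod_vH_v/G_v^\circ$. Let
$N\le M^\circ$ be normal in $\Lambda$, and suppose $1\ne w\in N$. For
$f\in K_v$ the element $\hat fw\hat f^{-1}$ of $N$ sends $1$ to
$\hat f(w)$, so $\hat f(w)\in N$. Hence $f(r_v(w))\in G_v^\circ$ for all
$f\in K_v$, which forces $r_v(w)=1$. Thus $w$ projects trivially to every
$H_v$ and is not a clique.

Write $w$ as the product of a normal sequence $q_1,\ldots,q_n$, and let
$m_i=q_1\cdots q_i$. Since $n\ge2$, for a type $v$ in $q_n$ there is a
vertex $u\notin\st(v)$. Lemma~\ref{lem_indep_graph} gives
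$\theta\in\Theta$ trivial at $m_0=1,\ldots,m_{n-1}$ with
$\theta_{w,u}\ne1$. It fixes $1$ and $w$, so by Lemma~\ref{lem_test} it
commutes with $w$. Then $\theta_{w,u}=\theta_{1,u}=1$, a contradiction.
Proposition~\ref{prop_criterion} now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
A graph product of finite groups over a finite graph without induced
4-cycles is hyperbolic~\cite{Mei}. Take all vertex groups equal to $C_4$.
For the pentagon we get a cocompact lattice in a Bourdon
building~\cite{Bou}, which is one-ended. By~\cite{JS}, there are graphs
without induced 4-cycles whose right-angled Coxeter groups have
arbitrarily large virtual cohomological dimension. These Coxeter groups
are subgroups of the corresponding graph products of copies of $C_4$.

A finitely generated right-angled Artin group embeds into a graph product
$G$ of copies of $F_2\times C_4$. This group is bireversible by
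Theorems~\ref{thm_finite} and~\ref{thm_graph}. If a subgroup of index $n$
in a group $H$ embeds into $G$, then $H$ embeds into
$G^n\rtimes\Sym(n)$. Let $S,\Lambda,G^\circ$ satisfy condition (c) for
$G$. Generate $G^n\rtimes\Sym(n)$ by the $n$ copies of $S$ and the
nontrivial elements of $\Sym(n)$. Then $\Lambda^n\rtimes\Sym(n)$ acts on
its Cayley graph by periodic automorphisms. A normal subgroup of it lying
in $(G^\circ)^n$ has trivial projection to each coordinate. So
$G^n\rtimes\Sym(n)$ satisfies (c).
\end{proof}

\section{Embedding graph products over a fixed alphabet}\label{sec_embed}

The construction below lets one factor act only after another has left a
mark, an idea familiar from the embeddings of free products
in~\cite{GGO,FO}. The choice of a chain of types in a normal sequence is
the one used in~\cite{BKK} for actions on the line.

\begin{proof}[Proof of Theorem~\ref{thm_embed}]
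Let the vertices be positive integers, with vertex groups $G_v$. Fix a
letter $0\in X$, and write $\star$ for an arbitrary letter other than
$0$. A \emph{cell} is a word
\[\star^v\,0\;\star^{v'}0\;(\star\,x_1y_1)\cdots(\star\,x_ly_l)\;0,
\qquad v,v',l\ge0,\quad x_i,y_i\in X.\]
It has \emph{type} $v$, it \emph{announces} $v'$, and its \emph{content}
is the pair of words $(x_1\ldots x_l,\ y_1\ldots y_l)$. Every word is
uniquely a sequence of cells followed by a proper prefix of a cell.

Say that an integer $u$ \emph{obstructs} a vertex $v$ if $u\le v$ and
$u\in\st(v)$. A cell whose type is a vertex $v$ is \emph{legal} if
\begin{itemize}
\item the number it announces does not obstruct $v$, and
\item it is the first cell, or the previous cell announces $v$ and has a
type that does not obstruct $v$.
\end{itemize}
Consecutive legal cells have distinct, non-adjacent types. A legal cell
is \emph{open} if it is first or the content of the previous cell
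consists of two different words.

Let $g\in G_v$ act by applying $g$ to the first word of the content in
every open cell of type $v$, including an unfinished last cell. The cell
preceding a legal cell of type $v$ is changed by no $G_u$ with
$u\in\st(v)$. Hence this is an action of $G_v$ on $X^*$, and the actions
at adjacent vertices commute. We obtain an action of the graph product.

Each $g\in G_v$ acts by a finite automaton. This automaton keeps the
current section of $g$, its place in the format of a cell, and the last
letter read. For the current and previous cells it also keeps the types
and announced numbers, counted up to $v+1$, and whether the two words of
the content differ.

To prove faithfulness, let $q_1,\ldots,q_n$ be a normal sequence. Working
backwards, choose a syllable $h_i$ of type $v_i$ in $q_i$ with
$v_i\notin\st(v_{i+1})$. Choose a word $p_i$ moved by $h_i$. Take $n$
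cells, the $i$-th having type $v_i$ and content $(p_i,p_i)$ and
announcing $v_{i+1}$, where $v_{n+1}=0$. All of them are legal.

We claim that after $q_1\cdots q_i$ has acted, the two words in cell $i$
differ and all later cells are unchanged. By induction, before $q_i$ acts
cell $i$ is open and unchanged, and no later cell is open. Apply $h_i$
first. It makes the two words in cell $i$ different, and this opens only
cell $i+1$ among the later cells. The other syllables of $q_i$ have types
adjacent to $v_i$, hence different from $v_i$ and $v_{i+1}$. They change
none of the cells $i,\ldots,n$. This proves the claim, and the case $i=n$
shows that $q_1\cdots q_n$ acts nontrivially.
\end{proof}

\end{document}
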